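\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\with}{\quad\hbox{with}\quad}
\newcommand{\andf}{\quad\hbox{and}\quad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The pressureless Euler-Navier-Stokes system]
{A short proof of global well-posedness for the pressureless Euler-Navier-Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Danchin recently proved that the pressureless Euler-Navier-Stokes system in $\R^3$ has a unique
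global strong solution if the two initial velocities are small, the initial density being merely
bounded and integrable. We give a simpler proof. Because the fluid is incompressible, the divergence
of the particle velocity obeys a damped equation with a quadratic source. To bound the density, it
is therefore enough that the Lipschitz constant of this velocity be square integrable in time, and
this follows from the basic energy balance and from standard estimates for the heat equation. Time
decay plays no part in the construction and is derived afterwards. As a by-product, the smallness
threshold depends only on the supremum of the initial density, and global existence requires no low
frequency assumption.
\end{abstract}

\maketitle

We consider the Cauchy problem in $\R^3$ for the \emph{pressureless Euler-Navier-Stokes} system
\begin{equation*}\tag{ENS}
\left\{\begin{aligned}
&\rho_t+\dv(\rho w)=0,\\
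&w_t+w\cdot\nabla w=u-w,\\
&u_t+u\cdot\nabla u-\Delta u+\nabla P=\rho(w-u),\\
&\dv u=0.
\end{aligned}\right.
\end{equation*}
It models particles of density $\rho\geq0$ and velocity $w$ that exchange momentum, by friction, with
a viscous incompressible fluid of velocity $u$ and pressure $P$. The Vlasov-Navier-Stokes equations
reduce to (ENS) for distribution functions of the form $\rho\,\delta_{v=w}$; see \cite{BEHK,Lem2} for
the relation between the two models.
\smallbreak
Global solutions with small data in high order Sobolev spaces were constructed by Choi and Jung
\cite{CJ}, and studied further in \cite{CJK,HTZ}. Data in Besov spaces were treated by Zhai
\emph{et al} \cite{Zhai} and by Lemari\'e \cite{Lem}. In these works the density is small and has
some regularity. Danchin \cite{D} lifted both restrictions by adapting his method for the kinetic
system \cite{D-VNS}. Our purpose is to give a simpler proof of the main theorem of \cite{D}, for
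which we know of no proof other than the original one.
\medbreak
We write $\|\cdot\|_p$ for the norm of $L^p(\R^3)$ and $L^q_T(E)$ for $L^q(0,T;E)$. The quantity
$\|\nabla f\|_\infty$ is understood as the Lipschitz constant of $f$, and
$\|f\|_{C^{0,1}}:=\|f\|_\infty+\|\nabla f\|_\infty$. By a \emph{strong solution} on $[0,T]$ we mean a
distributional solution of (ENS) such that
\begin{gather}
\rho\in\cC([0,T];L^1)\cap L^\infty_T(L^\infty),\qquad
w\in\cC([0,T]\times\R^3)\cap L^\infty_T(C^{0,1}),\label{eq:class}\\
u\in\cC([0,T];H^1)\cap L^2_T(H^2)\cap L^1_T(C^{0,1}),\qquad \nabla P\in L^2_T(L^2).\nonumber
\end{gather}
It is called global if this holds for every $T>0$. The energy and its dissipation rate are
$$E_0:=\frac12\bigl(\|\sqrt\rho\,w\|_2^2+\|u\|_2^2\bigr)\andf
E_1:=\|\sqrt\rho\,(w-u)\|_2^2+\|\nabla u\|_2^2,$$
and the balance laws for mass and energy read
\begin{equation}\label{eq:balance}
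\|\rho(t)\|_1=M_0:=\|\rho_0\|_1\andf E_0(t)+\int_0^tE_1\,ds=E_0(0).
\end{equation}

\begin{theorem}\label{thm:1}
Let $\rho_0\in L^1\cap L^\infty$ be nonnegative, let $w_0\in C^{0,1}$, and let $u_0\in H^1$ be
divergence free. There is $c_0>0$, depending only on $\|\rho_0\|_\infty$, such that the following
holds whenever
\begin{equation}\label{eq:small}
\eps:=\|u_0\|_{H^1}+\|\sqrt{\rho_0}\,w_0\|_2+\|w_0\|_{C^{0,1}}\leq c_0.
\end{equation}
\noindent{\rm(i)} There is exactly one global strong solution of {\rm(ENS)} with data
$(\rho_0,w_0,u_0)$. It satisfies \eqref{eq:balance}, and
\begin{itemize}
\item $\rho\in\cC_b(\R_+;L^1)\cap L^\infty(\R_+\times\R^3)$,
\item $w\in\cC_b(\R_+\times\R^3)\cap L^2(\R_+;L^\infty)$ and $\nabla w\in L^\infty(\R_+\times\R^3)$,
\item $u\in\cC_b(\R_+;H^1)\cap L^2(\R_+;L^\infty)$ and $\nabla u\in L^2(\R_+;H^1)$,
\item $\nabla P\in L^2(\R_+;L^2)$.
\end{itemize}
\noindent{\rm(ii)} If $u_0$ also belongs to $L^{3/2}$, then $\nabla u$ and $\nabla w$ are in
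$L^1(\R_+;L^\infty)$, and
\begin{equation}\label{eq:decay}
E_1(t)\leq 2E_1(0)(1+a_1t)^{-3/2}\quad\hbox{for all }t\geq0,
\end{equation}
where $a_1>0$ is determined by $M_0$, $\|\rho_0\|_\infty$, $E_0(0)$, $E_1(0)$ and $\|u_0\|_{3/2}$.
\end{theorem}

\begin{remark}
This statement contains the main theorem of \cite{D} (Theorem 0.1 there). In \cite{D}, the hypothesis
$u_0\in L^{3/2}$ is already needed for existence, $c_0$ also depends on $M_0$ and $\|u_0\|_{3/2}$,
and the factor $2$ in \eqref{eq:decay} is replaced by $2e^{E_0(0)}$.
\end{remark}

A few more lines give the second theorem of \cite{D}. We do not revisit the third one, which concerns
$u_0\in\dot B^{1/2}_{2,1}$.

\begin{theorem}\label{thm:2}
In the situation of Theorem \ref{thm:1}, assume that $u_0\in L^1$. Then there is
$\rho_\infty\in L^\infty$ such that, for all $t\geq0$,
\begin{gather*}
E_0(t)\leq E_0(0)(1+a_0t)^{-3/2},\qquad E_1(t)\leq2E_1(0)(1+a_1't)^{-5/2},\\
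\|\rho(t)-\rho_\infty\|_{\dot W^{-1,1}\cap\dot H^{-1}}\leq K(1+t)^{-1/4},
\end{gather*}
where $a_0,a_1',K>0$ are determined by $M_0$, $\|\rho_0\|_\infty$, $E_0(0)$, $E_1(0)$ and $\|u_0\|_1$.
\end{theorem}

Let us explain where the simplification comes from. To keep $\rho$ bounded, one has to integrate
$\dv w$ in time along the particle paths. In \cite{D}, $\dv w$ is estimated by the full gradient of
$w$. One must then prove that $\int\|\nabla u\|_\infty\,dt$ is small before knowing that the solution
is global. As a result, the bootstrap includes three levels of energy estimates (the last one for the
time differentiated system), the propagation of a negative Besov norm, the decay of $E_1$, and Stokes
estimates in a Lorentz space.

We use instead the fact that the source term $u$ disappears when one takes the divergence of the
second equation:
\begin{equation}\label{eq:key}
(\partial_t+w\cdot\nabla+1)\dv w=-\tr\bigl((Dw)^2\bigr).
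\end{equation}
Hence the density is bounded as soon as $\|\nabla w\|_\infty$ is \emph{square} integrable in time.
Square integrability is what the energy balance gives for the drag force $\rho(w-u)$, and it passes to
$\|\nabla w\|_\infty$ through two convolutions in time with integrable kernels. The global estimate
thus closes with no decay and no time weight (Step 3 below), and part (ii) becomes a statement about
a solution that is already known to exist. The time differentiated system, and Besov and Lorentz
spaces, are not used anywhere. The construction is shorter too: one contraction estimate for $u$
gives existence and uniqueness, in place of regularization, a blow-up criterion in $H^3$, compactness
and a stability estimate.
\smallbreak
Several ingredients are borrowed. Identity \eqref{eq:key} and the Riccati equation behind it are
familiar in the physics of inertial particles, see Maxey \cite{Max} and Falkovich, Fouxon and Stepanov
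\cite{FFS}; we have not seen them used for the Cauchy problem for (ENS). Estimating $\nabla u$ from
Duhamel's formula is classical \cite{Kato}; see also \cite{CJK}. The differential inequality for $E_1$
in Step 4 is that of \cite{D,D-VNS}, and goes back to Li, Shou and Zhang \cite{LSZ}. Step 5 is a form
of the Fourier splitting method of Schonbek \cite{Sch} and Wiegner \cite{Wie}, with the same $L^1$
bound on the forces as in \cite{D}. The end of Step 7 follows \cite{D}. Finally, the comparison of
trajectories in Section \ref{s:proofs} is in the spirit of Loeper \cite{Loe} and of Han-Kwan, Miot,
Moussa and Moyano \cite{HMMM}. Only textbook results are used without proof.
\medbreak
Section \ref{s:apriori} contains the estimates. They are proved directly for strong solutions, so no
approximation is needed. In Section \ref{s:proofs} we prove uniqueness and existence, and conclude.
Throughout, we set
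$$R:=\max(1,3\|\rho_0\|_\infty).$$
The letter $C$ denotes absolute constants, and $C_R$ denotes constants depending only on $R$.


\section{A priori estimates}\label{s:apriori}

We fix data as in Theorem \ref{thm:1}. Their smallness is not used before Step 3.

\subsubsection*{Step 1: Particles in a given incompressible flow}

Let $u\in L^1_T(C^{0,1})$ be divergence free. Denoting time derivatives by primes, we define
$X=X(t,y)$ on $[0,T]\times\R^3$ by the Cauchy-Lipschitz theorem as the solution of
\begin{equation}\label{eq:X}
X''+X'=u(t,X),\qquad X(0,y)=y,\qquad X'(0,y)=w_0(y).
\end{equation}
We also set
\begin{align*}
m(t)&:=e^{-t}\|w_0\|_\infty+\int_0^te^{s-t}\|u(s)\|_\infty\,ds,\\
\ell(t)&:=e^{-t/2}\|\nabla w_0\|_\infty+\int_0^te^{(s-t)/2}\|\nabla u(s)\|_\infty\,ds.
\end{align*}
We shall use two standard facts. First, a bi-Lipschitz change of variables preserves $W^{1,p}$ for
$p\geq1$, and the chain rule holds almost everywhere \cite[Theorem 2.2.2]{Zie}. Second, if $w$ is as
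in \eqref{eq:class}, then the continuity equation with datum $\rho_0$ has a unique solution in
$\cC([0,T];L^1)$, namely the image of $\rho_0$ by the flow of $w$ (see e.g. \cite[Section 8.1]{AGS}).

\begin{lemma}\label{l:particles}
If $\ell<1/2$ on $[0,T]$, then the first two equations of {\rm(ENS)} have exactly one solution
$(\rho,w)$ in the class \eqref{eq:class} with data $(\rho_0,w_0)$. The flow of $w$ is $X$, so that
\begin{equation}\label{eq:push}
\int\rho(t,x)f(x)\,dx=\int\rho_0(y)f(X(t,y))\,dy
\end{equation}
for all measurable $f\geq0$. Moreover, $\|\nabla(X(t,\cdot)-{\rm Id})\|_\infty\leq e^{t/2}-1$ and
\begin{gather}
\|w(t)\|_\infty\leq m(t),\qquad\|\nabla w(t)\|_\infty\leq\ell(t),\label{eq:w}\\
\|\rho(t)\|_\infty\leq\|\rho_0\|_\infty\exp\Bigl(3\ell(0)+3\int_0^t\ell^2\,ds\Bigr).\label{eq:rho}
\end{gather}
\end{lemma}

\begin{proof}
Equation \eqref{eq:X} gives $|X'|\leq m$. Fix $y\neq\bar y$ and put $\xi:=X(\cdot,y)-X(\cdot,\bar y)$
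and $q:=|\xi'|/|\xi|$. Then $q(0)\leq\ell(0)$ and $|\xi''+\xi'|\leq\|\nabla u\|_\infty|\xi|$. As long
as $\xi\neq0$ and $q<1/2$, we thus have almost everywhere
$$q'\leq-q+q^2+\|\nabla u\|_\infty\leq-q/2+\|\nabla u\|_\infty,$$
whence
\begin{equation}\label{eq:bilip}
q(t)\leq\ell(t)\andf e^{-t/2}|y-\bar y|\leq|\xi(t)|\leq e^{t/2}|y-\bar y|.
\end{equation}
Since $\ell<1/2$, these inequalities persist on $[0,T]$ by continuity. Integrating
$|\xi'|\leq\frac12e^{t/2}|y-\bar y|$ gives the bound for $X-{\rm Id}$.

By \eqref{eq:bilip}, the range of $X(t,\cdot)$ is closed. It is open by invariance of domain, so
$(t,y)\mapsto(t,X(t,y))$ is a bi-Lipschitz bijection of $[0,T]\times\R^3$. Define $w$ by
$w(t,X):=X'$. This field is continuous and satisfies \eqref{eq:w}, its flow is $X$, and the chain
rule turns \eqref{eq:X} into the second equation of (ENS). Conversely, a solution $w$ of that
equation in the class \eqref{eq:class} is in $W^{1,1}_{loc}$ in space and time, and the chain rule
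shows that its flow solves \eqref{eq:X}. Hence $w$ is unique. So is $\rho$, which is given by
\eqref{eq:push}, that is, by $\rho(t,X)=\rho_0/\det Y$ with $Y:=D_yX$.

Differentiating \eqref{eq:X} gives $Y''+Y'=Du(t,X)Y$ for almost every $y$. Therefore the matrix
$A:=Y'Y^{-1}=Dw(t,X)$, whose operator norm is at most $\ell$, satisfies
$$A'+A+A^2=Du(t,X).$$
As $\dv u=0$, the function $\theta:=\tr A=(\log\det Y)'$ obeys $\theta'+\theta=-\tr(A^2)$, which is
\eqref{eq:key}. Consequently,
$$|\log\det Y(t)|\leq\int_0^t|\theta|\,ds\leq|\theta(0)|+\int_0^t|\tr(A^2)|\,ds
\leq3\ell(0)+3\int_0^t\ell^2\,ds,$$
and \eqref{eq:rho} follows.
\end{proof}

\subsubsection*{Step 2: The fluid under a given force}

Let $\cP$ be the Leray projector, which is bounded on $L^p$ for $1<p<\infty$. For
$G\in L^2_T(L^2)$, the solution of $v_t-\Delta v=\cP G$ with $v(0)=u_0$ is
$$v(t)=\cS(G)(t):=e^{t\Delta}u_0+\int_0^te^{(t-s)\Delta}\cP G(s)\,ds.$$
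It belongs to $\cC([0,T];H^1)\cap L^2_T(H^2)$ and satisfies the usual energy estimate
\begin{equation}\label{eq:heatH1}
\|\nabla v\|_{L^\infty_T(L^2)}+\|(v_t,\nabla^2v)\|_{L^2_T(L^2)}
\leq C\bigl(\|\nabla u_0\|_2+\|G\|_{L^2_T(L^2)}\bigr).
\end{equation}
If $j\in\{0,1\}$ and $1\leq p\leq r\leq\infty$, with $p$ or $r$ in $(1,\infty)$, then Young's
inequality gives
\begin{equation}\label{eq:LpLq}
\|\nabla^je^{t\Delta}\cP f\|_r\leq Ct^{-\frac j2-\frac32(\frac1p-\frac1r)}\|f\|_p.
\end{equation}
Taking $j=1$, $r=\infty$ and $p\in\{2,4\}$, and using $H^1\hookrightarrow L^2\cap L^4$, we get
\begin{equation}\label{eq:heatLip}
\|\nabla v(t)\|_\infty\leq Ck(t)\|u_0\|_{H^1}+C\int_0^tk(t-s)\|G(s)\|_{L^2\cap L^4}\,ds,
\end{equation}
where the kernel $k(t):=\min(t^{-7/8},t^{-5/4})$ is \emph{integrable on $\R_+$}.

We shall measure the fluid velocity by
$$N_T(u):=\|u\|_{L^\infty_T(H^1)}+\|\nabla u\|_{L^2_T(H^1)}.$$
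The Gagliardo-Nirenberg inequality
\begin{equation}\label{eq:GN}
\|u\|_\infty^2\leq C\|\nabla u\|_2\|\nabla^2u\|_2
\end{equation}
and H\"older's inequality imply that, for $r\in\{2,4\}$,
\begin{equation}\label{eq:conv}
\begin{gathered}
\|u\|_{L^r_T(L^\infty)}\leq CN_T(u),\\
\|u\cdot\nabla u\|_{L^r_T(L^2)}+\|u\cdot\nabla u\|_{L^1_T(L^2\cap L^4)}\leq CN_T(u)^2.
\end{gathered}
\end{equation}

\subsubsection*{Step 3: The global bound}

Consider a strong solution on $[0,T]$, and set
\begin{equation}\label{eq:FG}
F:=\rho(w-u)\andf G:=F-u\cdot\nabla u.
\end{equation}
Since $G\in L^2_T(L^2)$, the last two equations of (ENS) amount to
\begin{equation}\label{eq:mild}
u=\cS(G)\andf\nabla P=G-\cP G.
\end{equation}
The only quantity to be controlled is
$$\Lambda(T):=N_T(u)+\|\ell\|_{L^2(0,T)}+\|\ell\|_{L^\infty(0,T)}.$$
We claim that, for some $C_1\geq1$ depending only on $R$,
\begin{equation}\label{eq:boot}
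\Lambda(T)\leq1/4\quad\Longrightarrow\quad\Lambda(T)\leq C_1\bigl(\eps+\Lambda(T)^2\bigr).
\end{equation}

Assume that $\Lambda(T)\leq1/4$ and write $N:=N_T(u)$. By Lemma \ref{l:particles}, the mass is
conserved and $0\leq\rho\leq e^{15/16}\|\rho_0\|_\infty\leq R$. From \eqref{eq:X}, \eqref{eq:push}
and the equation for $u$, we have
$$\frac12\frac d{dt}\|\sqrt\rho\,w\|_2^2=\int\rho_0X'\cdot X''\,dy=-\int F\cdot w\,dx,\qquad
\frac12\frac d{dt}\|u\|_2^2+\|\nabla u\|_2^2=\int F\cdot u\,dx.$$
Adding these identities gives \eqref{eq:balance}. In particular,
$$\|u\|_{L^\infty_T(L^2)}+\|\nabla u\|_{L^2_T(L^2)}+\|F\|_{L^2_T(L^2)}\leq C_R\eps,$$
so that, by \eqref{eq:heatH1} and \eqref{eq:conv},
\begin{equation}\label{eq:N}
\|G\|_{L^2_T(L^2)}+N\leq C_R(\eps+N^2).
\end{equation}
Now, convolution with $e^{-t}$ or $e^{-t/2}$ on $\R_+$ maps both $L^1$ and $L^2$ into
$L^2\cap L^\infty$. Hence \eqref{eq:conv} yields
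\begin{equation}\label{eq:m}
\|u\|_{L^2_T(L^\infty)}+\|m\|_{L^2\cap L^\infty(0,T)}\leq C(\eps+N).
\end{equation}
As $\|F\|_\infty\leq R(m+\|u\|_\infty)$, we get $\|F\|_{L^2_T(L^2\cap L^4)}\leq C_R(\eps+N)$. We
insert this bound and \eqref{eq:conv} in \eqref{eq:heatLip}, and obtain
$\|\nabla u\|_\infty\leq g_1+g_2$ with
$$\|g_1\|_{L^1(0,T)}\leq C(\eps+N^2)\andf\|g_2\|_{L^2(0,T)}\leq C_R(\eps+N).$$
Here $g_1$ comes from $u_0$ and $u\cdot\nabla u$, and $g_2$ comes from $F$. The definition of $\ell$
then gives $\|\ell\|_{L^2\cap L^\infty(0,T)}\leq C_R(\eps+N)$. Together with \eqref{eq:N}, this
proves \eqref{eq:boot}.
\smallbreak
Let \eqref{eq:small} hold with $c_0\leq1/(8C_1^2)$. The function $\Lambda$ is continuous,
$\Lambda(0)\leq c_0$, and \eqref{eq:boot} shows that $\Lambda$ never takes the value $2C_1c_0$.
Hence $\Lambda(T)<2C_1c_0$. In view of \eqref{eq:m}, we can fix $c_0$, depending only on $R$, so that
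\emph{every strong solution with data satisfying \eqref{eq:small}, on any interval $[0,T]$, obeys
\eqref{eq:balance}, \eqref{eq:N}, \eqref{eq:m} and}
\begin{equation}\label{eq:global}
\Lambda(T)\leq\frac14,\qquad\rho\leq R,\qquad m\leq1,\qquad
\exp\Bigl(2\int_0^TU\,dt\Bigr)\leq\frac32,
\end{equation}
\emph{where $U:=R\|w\|_\infty^2+\|u\|_\infty^2$.}
\smallbreak
No other a priori estimate is needed for part (i) of Theorem \ref{thm:1}. In the rest of this
section, we consider a global strong solution with data satisfying \eqref{eq:small}.

\subsubsection*{Step 4: The dissipation rate is almost decreasing}

Let $Z:=X'-u(t,X)=(w-u)(t,X)$. Since $u\in H^1((0,T)\times\R^3)$ for all $T$, the chain rule gives
$\sqrt{\rho_0}\,Z\in H^1(0,T;L^2)$ and
$$Z'+Z=-(u_t+w\cdot\nabla u)(t,X).$$
We test this equation with $\rho_0Z$ and the equation for $u$ with $u_t$. The terms
$\int F\cdot u_t\,dx$ cancel in the sum. With $D_1:=\|\sqrt\rho\,(w-u)\|_2^2+\|u_t\|_2^2$, we are
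left with
$$E_1'+2D_1=-2\int F\cdot(w\cdot\nabla u)\,dx-2\int u_t\cdot(u\cdot\nabla u)\,dx\leq D_1+UE_1.$$
Moreover, $\Delta u=u_t-\cP F+\cP(u\cdot\nabla u)$ implies that
$$H:=\|\sqrt\rho\,(w-u)\|_2^2+\|\nabla^2u\|_2^2\leq4R(D_1+UE_1).$$
Thus $E_1'+H/(4R)\leq2UE_1$. By \eqref{eq:global}, the function
$\cE(t):=E_1(t)\exp\bigl(2\int_t^\infty U\,ds\bigr)$ satisfies
\begin{equation}\label{eq:cE}
E_1\leq\cE\leq\frac32E_1\andf\cE'+\frac H{4R}\leq0.
\end{equation}
In particular,
\begin{equation}\label{eq:tail}
E_1(t)\leq\frac32E_1(0)\andf\int_t^\infty H\,ds\leq6RE_1(t).
\end{equation}

\subsubsection*{Step 5: Decay of the dissipation rate}

Assume that $u_0\in L^p$ with $p\in\{3/2,1\}$, and set $\gamma:=3/p-1/2$, so that $\gamma=3/2$ or
$\gamma=5/2$. From now on, $K$ denotes positive constants depending only on $R$, $M_0$, $E_0(0)$,
$E_1(0)$ and $\|u_0\|_p$.

By Plancherel's theorem and the inequality $1\leq e^{-s}+s$, we have
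\begin{equation}\label{eq:split}
\|f\|_2^2\leq\|e^{\tau\Delta}f\|_2^2+2\tau\|\nabla f\|_2^2\quad\hbox{for all }f\in H^1,\ \tau>0.
\end{equation}
Take $f=\nabla u(t)$ and $\tau=\tau(t):=\frac12+\frac t{36R}$. As $2\tau\geq1$, we deduce from
\eqref{eq:cE} that
\begin{equation}\label{eq:ode}
(\tau^3\cE)'\leq\frac{\tau^2}{8R}(E_1-2\tau H)\leq\frac{\tau^2}{8R}\|\nabla e^{\tau\Delta}u\|_2^2.
\end{equation}
By the Cauchy-Schwarz inequality and \eqref{eq:balance}, $\|G\|_1^2\leq(M_0+2E_0(0))E_1$. Hence
\eqref{eq:mild} and \eqref{eq:LpLq} give
$$\|\nabla e^{\tau\Delta}u(t)\|_2\leq K\bigl(\tau^{-\gamma/2}+\tau^{-5/4}I(t)\bigr)\with
I(t):=\int_0^t\sqrt{E_1}\,ds.$$
Since $I$ is nondecreasing and $\gamma<3$, integrating \eqref{eq:ode} yields
\begin{equation}\label{eq:E1I}
E_1(t)\leq K\bigl((1+t)^{-\gamma}+(1+t)^{-5/2}I(t)^2\bigr).
\end{equation}
If $p=3/2$, we use the bound $I(t)^2\leq tE_0(0)$, which follows from \eqref{eq:balance}. If $p=1$,
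then \eqref{eq:E1I} gives $I'\leq K(1+t)^{-5/4}(1+I)$, so $I\leq K$ by Gronwall's lemma. In both
cases,
\begin{equation}\label{eq:E1decay}
E_1(t)\leq K(1+t)^{-\gamma}.
\end{equation}
If $E_1(0)>0$, put $a:=\bigl(2^{1/\gamma}-(3/2)^{1/\gamma}\bigr)(E_1(0)/K)^{1/\gamma}$ with this
constant $K$. Then \eqref{eq:tail} and \eqref{eq:E1decay} give
$$(1+at)E_1(t)^{1/\gamma}\leq\bigl(\tfrac32E_1(0)\bigr)^{1/\gamma}+aK^{1/\gamma}
=\bigl(2E_1(0)\bigr)^{1/\gamma}.$$
If $E_1(0)=0$, then $E_1\equiv0$ and any $a>0$ will do. This proves the bounds for $E_1$ in both
theorems.

\subsubsection*{Step 6: Time integrability of the Lipschitz norms}

Let $u_0\in L^{3/2}$. By \eqref{eq:E1decay} and \eqref{eq:tail}, we have for $t>0$
$$\int_t^\infty\|\nabla u\|_2^2\,ds\leq Kt^{-1/2}\andf
\int_t^\infty\bigl(\|F\|_2^2+\|\nabla^2u\|_2^2\bigr)\,ds\leq Kt^{-3/2}.$$
So \eqref{eq:GN} gives $\int_t^\infty\|u\|_\infty^2\,ds\leq Kt^{-1}$. Cutting the integral that
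defines $m$ at time $t/2$, we also find
$$\|m\|_{L^2(t,\infty)}\leq e^{-t/2}m(t/2)+\|u\|_{L^2(t/2,\infty;L^\infty)}\leq Kt^{-1/2}.$$
Thus $\int_t^\infty\|F\|_\infty^2\,ds\leq Kt^{-1}$. Since $\|F\|_4^2\leq\|F\|_2\|F\|_\infty$, it
follows that $\int_t^\infty\|F\|_4^2\,ds\leq Kt^{-5/4}$. By the Cauchy-Schwarz inequality,
$$\int_t^{2t}\|F\|_{L^2\cap L^4}\,ds\leq Kt^{-1/8}\quad\hbox{for }t\geq1.$$
We sum over $t=1,2,4,\dots$, the interval $[0,1]$ being covered by Step 3. Together with
\eqref{eq:conv}, this shows that $G\in L^1(\R_+;L^2\cap L^4)$. By \eqref{eq:heatLip},
$\|\nabla u\|_\infty$ is integrable on $\R_+$. Hence so are $\ell$ and $\|\nabla w\|_\infty$.

\subsubsection*{Step 7: The energy and the density for large time}

This step serves only for Theorem \ref{thm:2}. Let $u_0\in L^1$. Step 5 shows that
$\|G\|_{L^1(\R_+;L^1)}\leq K$, so $\|e^{\tau\Delta}u(t)\|_2^2\leq K\tau^{-3/2}$ for all $t\geq0$ and
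$\tau>0$, by \eqref{eq:mild} and \eqref{eq:LpLq}. Optimizing in $\tau$ in \eqref{eq:split} gives
$\|u\|_2^2\leq KE_1^{3/5}$. Besides, by Sobolev's inequality,
\begin{equation}\label{eq:rhow}
\|\sqrt\rho\,w\|_2^2\leq2E_1+2\|\rho\|_{3/2}\|u\|_6^2\leq KE_1.
\end{equation}
As $E_1$ is bounded, we obtain $E_0^{5/3}\leq KE_1=-KE_0'$. This integrates to the bound for $E_0$,
with $a_0=2E_0(0)^{2/3}/(3K)$ (or any $a_0$ if $E_0(0)=0$).

Finally, \eqref{eq:rhow} and \eqref{eq:E1decay} give $\|\rho w\|_{L^1\cap L^2}\leq K(1+t)^{-5/4}$.
We may thus define $\rho_\infty:=\rho_0-\dv\int_0^\infty\rho w\,ds$, and
$$\rho(t)-\rho_\infty=\dv\int_t^\infty\rho w\,ds$$
has norm at most $K(1+t)^{-1/4}$ in $\dot W^{-1,1}\cap\dot H^{-1}$. Being the limit of $\rho(t)$ in
the sense of distributions, $\rho_\infty$ satisfies $0\leq\rho_\infty\leq R$.


\section{Proof of the two theorems}\label{s:proofs}

What remains is a local theory. Consider data as in Theorem \ref{thm:1}, with \eqref{eq:small}
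replaced by
\begin{equation}\label{eq:L}
\|\nabla w_0\|_\infty\leq1/4\andf\|\rho_0\|_{L^1\cap L^\infty}+\|w_0\|_\infty+\|u_0\|_{H^1}\leq L.
\end{equation}
Let $T\leq1/2$, and write $C_L$ for constants depending only on $L$. By \eqref{eq:heatH1} and the
bound $\|\cS(G)(t)\|_2\leq\|u_0\|_2+\|G\|_{L^1_T(L^2)}$, there is an absolute constant $C_*\geq1$
such that
\begin{equation}\label{eq:Cstar}
N_T(\cS(G))\leq C_*\bigl(L+\|G\|_{L^2_T(L^2)}\bigr).
\end{equation}
We work in the set
$$\cB_T:=\bigl\{u\;:\;\dv u=0,\quad N_T(u)\leq C_*L+1,\quad
\|\nabla u\|_{L^1_T(L^\infty)}\leq1/8\bigr\}.$$
By \eqref{eq:conv}, the weak lower semicontinuity of norms and Fatou's lemma, it is a closed subset
of $L^1_T(L^\infty)$. If $u\in\cB_T$, then $\ell\leq3/8$, and Lemma \ref{l:particles} provides a pair
$(\rho,w)$ with
\begin{equation}\label{eq:local}
\|\rho(t)\|_{L^1\cap L^\infty}+\|w(t)\|_\infty\leq C_L\quad\hbox{on }[0,T].
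\end{equation}
We define $G$ by \eqref{eq:FG} and set $\Phi(u):=\cS(G)$. By Lemma \ref{l:particles} and
\eqref{eq:mild}, the fixed points of $\Phi$ correspond exactly to the strong solutions on $[0,T]$
such that $u\in\cB_T$.

\subsection{Stability and local uniqueness}

We claim that, for all $u_1,u_2\in\cB_T$,
\begin{equation}\label{eq:contr}
\|\Phi(u_2)-\Phi(u_1)\|_{L^1_T(L^\infty)}\leq C_LT^{1/8}d\with d:=\|u_2-u_1\|_{L^1_T(L^\infty)}.
\end{equation}
Let $X_i$, $Z_i:=X_i'-u_i(t,X_i)$ and $G_i$ be associated with $u_i$, and write
$\delta X:=X_2-X_1$, and so on. We have
$$|u_2(t,X_2)-u_1(t,X_1)|\leq\|\delta u\|_\infty+\|\nabla u_1\|_\infty|\delta X|.$$
Hence \eqref{eq:X} and Gronwall's lemma give
\begin{equation}\label{eq:dX}
\|(\delta X,\delta X')\|_{L^\infty_T(L^\infty)}+\|\delta Z\|_{L^1_T(L^\infty)}\leq Cd,
\quad\hbox{while}\quad\|Z_1\|_{L^1_T(L^\infty)}\leq C_L.
\end{equation}
For $\sigma\in[0,1]$, put $X^\sigma:=X_1+\sigma\,\delta X$. By Lemma \ref{l:particles}, the Lipschitz
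constant of $X^\sigma(t,\cdot)-{\rm Id}$ is at most $e^{1/4}-1<1/2$. So $X^\sigma(t,\cdot)$ is a
bi-Lipschitz bijection with Jacobian at least $1/8$, and $\|f(X^\sigma)\|_{4/3}\leq C\|f\|_{4/3}$.

Let $\psi\in\cC_c^\infty$ be a vector field with $\|\psi\|_1\leq1$, let $\tau\in(0,1]$, and set
$\phi:=e^{\tau\Delta}\cP\psi$. By \eqref{eq:LpLq}, $\|\phi\|_{4/3}+\|\nabla\phi\|_{4/3}\leq C\tau^{-7/8}$.
At almost every time, \eqref{eq:push} gives
\begin{multline*}
\int\delta G\cdot\phi\,dx=\int\rho_0\,\delta Z\cdot\phi(X_2)\,dy
+\int_0^1\!\!\int\rho_0Z_1\cdot\bigl(D\phi(X^\sigma)\,\delta X\bigr)\,dy\,d\sigma\\
+\int(u_2\otimes u_2-u_1\otimes u_1):\nabla\phi\,dx.
\end{multline*}
The functions $\rho_0$, $u_1$ and $u_2$ are bounded by $C_L$ in $L^4$. Using H\"older's inequality
and taking the supremum over $\psi$, we get
$$\|e^{\tau\Delta}\cP\,\delta G\|_\infty\leq C_L\tau^{-7/8}
\bigl(\|\delta Z\|_\infty+\|Z_1\|_\infty\|\delta X\|_\infty+\|\delta u\|_\infty\bigr).$$
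By \eqref{eq:dX}, the last factor has norm at most $C_Ld$ in $L^1(0,T)$. Inserting this in the
definition of $\cS$ proves \eqref{eq:contr}.
\smallbreak
For any strong solution, $N_T(u)\to\|u_0\|_{H^1}$ and $\|\nabla u\|_{L^1_T(L^\infty)}\to0$ as
$T\to0$, so $u\in\cB_T$ for small $T$. By \eqref{eq:contr}, two strong solutions with the same data
satisfying \eqref{eq:L} therefore coincide near $t=0$.

\subsection{Existence}

\subsubsection*{Step 1: Local solutions}

Let $u\in\cB_T$. By \eqref{eq:local}, $F=\rho w-\rho u$ is bounded by $C_L$ in
$L^\infty_T(L^2\cap L^4)$. Together with \eqref{eq:conv}, this gives
$$\|G\|_{L^4_T(L^2)}+\|G\|_{L^1_T(L^2\cap L^4)}\leq C_L.$$
From \eqref{eq:Cstar} and \eqref{eq:heatLip}, we infer that
$$N_T(\Phi(u))\leq C_*L+C_LT^{1/4}\andf\|\nabla\Phi(u)\|_{L^1_T(L^\infty)}\leq C_LT^{1/8}.$$
So, for some $T=T_L>0$ depending only on $L$, the map $\Phi$ sends $\cB_T$ into itself and is a
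contraction by \eqref{eq:contr}. Its fixed point gives a strong solution on $[0,T_L]$.

\subsubsection*{Step 2: Conclusion}

Let the data satisfy \eqref{eq:small}, with $c_0$ as fixed in Step 3 of Section \ref{s:apriori}.
They satisfy \eqref{eq:L} with $L:=M_0+R+2$. By \eqref{eq:balance}, \eqref{eq:w} and
\eqref{eq:global}, so does the value $(\rho,w,u)(t_0)$ of any strong solution issued from them, at
any time $t_0$ of its interval of definition. Such a solution can therefore always be prolonged by
the fixed time $T_L$, which gives a global strong solution. Likewise, two strong solutions that agree
on $[0,t_0]$ agree slightly beyond $t_0$, so by continuity they agree for all time.

The bounds \eqref{eq:w}, \eqref{eq:N}, \eqref{eq:m} and \eqref{eq:global} do not depend on $T$.
Together with \eqref{eq:balance} and \eqref{eq:mild}, they give all the properties listed in part (i)
of Theorem \ref{thm:1}. Part (ii) was proved in Steps 5 and 6 of Section \ref{s:apriori}, and Theorem
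\ref{thm:2} in Steps 5 and 7. \qed


\end{document}
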